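\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\Exact}{\mathrm{Exact}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}
\newcommand{\case}[1]{\medskip\noindent\textbf{#1:}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title{A Hausdorff Content Bound for Sets of Exact Approximation Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J83, 28A78 (11J13, 11K60, 37A17)}

\begin{document}

\begin{abstract}
We bound from below the Hausdorff content of the set of points that are $\psi$-approximable but not $c\psi$-approximable for any $c<1$. Such sets lack the large intersection property, and the mass transference principle does not apply to them. We use instead Eriksson-Bique's method of nested bad balls, which needs information only about the balls that it visits.

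There are three applications. Jarn\'ik's zero--infinity law for Hausdorff measures holds for exactly approximable systems of linear forms, homogeneous or not. It also holds for exact approximation by algebraic numbers of bounded degree. Finally, the exactly approximable points of any nondegenerate analytic manifold satisfy the Baker--Schmidt lower bound. In the last two settings even the statements about dimension appear to be new.
\end{abstract}

\maketitle

\section{Introduction}

Let $u_1,u_2,\dots$ be non-negative continuous functions on a bounded open set $\Omega\subset\R^d$. Think of $u_i(x)$ as the error of the $i$th approximation to $x$, divided by the permitted error. The sequence determines a \emph{limsup set} and an \emph{exact set},
\[
W=\{x: u_i(x)<1\text{ for infinitely many }i\},\qquad
\Ex=\{x\in W:\liminf_{i\to\infty}u_i(x)=1\}.
\]
For the functions $|qx-p|/\psi(q)$, the first set consists of the $\psi$-approximable numbers. The second consists of those among them that are not $c\psi$-approximable for any $c<1$. In 1931 Jarn\'ik \cite{J} showed that the Hausdorff measures of $W$ are decided by the convergence of a series, and that $\Ex$ is non-empty for suitable $\psi$. Multiplying $\psi$ by a constant does not affect the convergence, so his criterion gives no lower bound for $\Ex$. We ask whether $\Ex$ obeys the same criterion nevertheless. Our main theorem reduces this to an estimate for Lebesgue measure, which we then prove in three settings.

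\begin{enumerate}
\item \textbf{Jarn\'ik's law for exactly approximable matrices.} The Hausdorff dimension of the exact set was found by Bugeaud \cite{Bu03} for numbers, by Bandi and de Saxc\'e \cite{BdS} for vectors, and recently by He, Li and Wang \cite{HLW} for matrices. We determine its Hausdorff measures, for all matrix sizes, inhomogeneous shifts and norms.
\item \textbf{Jarn\'ik's law for exact approximation by algebraic numbers.} We prove the same law for approximation by algebraic numbers of degree at most $n$. For $n\ge2$ we know of no earlier determination of the dimension.
\item \textbf{Exact approximation on manifolds.} On a nondegenerate analytic manifold, the classical lower bound for the dimension of $W$ holds for $\Ex$. This gives the dimension of the exact sets in Mahler's problem on small values of integer polynomials.
\end{enumerate}

The statement needs some notation. A \emph{dimension function} is a non-decreasing function $f:(0,\infty)\to(0,\infty)$ with $f(0+)=0$. Fix $1\le m\le d$, put $\ell=d-m$, and write $f(r)=r^\ell g(r)$. We call $f$ \emph{admissible} if $g(r)$ is non-decreasing and $g(r)r^{-m}$ is non-increasing. The Lebesgue measure of $E$ is $|E|$, and
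\[
U_N(x)=\inf_{i\ge N}u_i(x).
\]

\begin{theorem}\label{thm:main}
Let $f$ be admissible, with $g(r)r^{-m}\to\infty$ as $r\to0$. Let $\rho_k=b^{-k}$ with $b>1$, and let $r_k>0$ satisfy $r_k/\rho_k\to0$. Suppose that $u_i\to\infty$ almost everywhere, and that the following \emph{slab condition} holds.

For every $N\in\N$, every $c\in(0,1)$ and every compact $Y\subset\{U_N\ge2\}$ with $|Y|>0$, there are $K\ge1$ and $\cK\subset\N$ with
\[
\sum_{k\in\cK}g(r_k)\rho_k^{-m}=\infty
\]
and with the following property. For each $k\in\cK$ there is $Y_k\subset Y$ with $|Y_k|\ge|Y|/2$, such that each $y\in Y_k$ has an affine $\ell$-plane $L$ and a number $r\in[r_k/K,K\rho_k]$ with
\[
\bigl|\{x\in B(y,K\rho_k):\dist(x,L)\le r,\ c<U_N(x)<1\}\bigr|\ge K^{-1}\rho_k^\ell r^m .
\]

Then every closed ball $B\subset\Omega$ satisfies
\[
\cH^f_\infty(\Ex\cap B)\ge 4^{-1}3^{-d}f(\rad B)\qquad\text{and}\qquad\cH^f(\Ex\cap B)=\infty .
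\]
\end{theorem}

\begin{remark}
The constant $K$ may depend on $N$, $c$ and $Y$ in any way, and it does not appear in the conclusion. This matters, because the region $\{c<U_N<1\}$ degenerates as $c\to1$. It also lets us use equidistribution theorems that come without a rate.
\end{remark}

The mass transference principle \cite{BV} and Falconer's theory \cite{Fa} produce sets whose size survives countable intersections. They cannot produce exact sets, since the exact sets of $\psi$ and $\psi/2$ are disjoint. Our starting point is the observation of Eriksson-Bique \cite{EB} that a content bound for a limsup set needs a hypothesis only on the balls of one self-reproducing collection. Given a cheap family of balls, he calls a ball \emph{bad} if the family is also cheap inside it. A nested sequence of bad balls then shrinks to a point that the family misses. We run this argument on the balls in which $U_N\ge2$ holds on at least half of the volume. We call these balls \emph{$N$-thick}. Here is how they reproduce when no content is at stake.

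\smallskip\noindent\hrulefill\smallskip

\noindent\textbf{Case of a single point:} Let $B$ be $N$-thick. By the slab condition, $c<U_N<1$ on a subset of $B$ of positive measure. Since $u_i\to\infty$ almost everywhere, some point of this subset is a density point of $\{U_{N'}\ge2\}$ for all large $N'$. A small ball $B'$ around it is $N'$-thick, and $c<\min_{N\le i<N'}u_i<1$ throughout $B'$. Repeating this with $c\to1$ produces a point of $\Ex$.

\smallskip\noindent\hrulefill\smallskip

To prove the theorem, we show that $B'$ can be chosen bad whenever $B$ is bad.

\section{Applications of the Theorem}

Throughout, $\psi:(0,\infty)\to(0,\infty)$ is non-increasing. Its \emph{lower order} is
\[
\lambda=\liminf_{q\to\infty}\frac{-\log\psi(q)}{\log q}.
\]

\subsection{Systems of linear forms}

Fix any norms on $\R^m$ and $\R^n$, and fix $\theta\in\R^m$. Let $W_{m,n}(\psi,\theta)$ be the set of real $m\times n$ matrices $A$ for which
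\[
|Aq-p-\theta|<\psi(|q|)
\]
has infinitely many solutions $(p,q)\in\Z^m\times(\Z^n\setminus\{0\})$. Put
\[
\Exact_{m,n}(\psi,\theta)=W_{m,n}(\psi,\theta)\setminus\bigcup_{c<1}W_{m,n}(c\psi,\theta).
\]

The Hausdorff measures of $W_{m,n}(\psi,\theta)$ are known \cite{J,DV,Bu04,AB}. Beresnevich, Dickinson and Velani \cite{BDV01} used such laws to measure the difference of two limsup sets whose approximating functions have unbounded ratio. They pointed out that the method fails for a constant ratio. The case $m=n=1$, $\theta=0$ was then treated in \cite{Bu03,BM}, and we claim no novelty there. In higher dimensions, Hausdorff dimension results were obtained in \cite{Fr,KLWZ,BdS,HLW}; see also \cite{BGN} for metric spaces, \cite{BF} for weights and \cite{HLW2} for Fourier dimension. We prove the law for measures.

\begin{theorem}\label{thm:matrices}
Suppose that $\sum_q q^{n-1}\psi(q)^m<\infty$. Let $f(r)=r^{m(n-1)}g(r)$ be a dimension function with $g(r)$ non-decreasing and $g(r)r^{-m}$ non-increasing. Then for every non-empty open set $\Omega$ of matrices,
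\[
\cH^f(\Exact_{m,n}(\psi,\theta)\cap\Omega)=
\begin{cases}
0&\text{if }\sum_q q^{m+n-1}g(\psi(q)/q)<\infty,\\
\infty&\text{otherwise.}
\end{cases}
\]
\end{theorem}

For example, if $\psi(q)=q^{-\lambda}$ with $\lambda>n/m$, then the exact set has infinite measure in its own dimension $m(n-1)+\frac{m+n}{\lambda+1}$.

The hypothesis on $\psi$ says that $W_{m,n}(\psi,\theta)$ is Lebesgue null, which is the setting of Jarn\'ik's theorem. Without it the conclusion fails for Lebesgue measure, since $W_{m,n}(\psi/2,\theta)$ then has full measure. We do not treat that regime.

\subsection{Algebraic numbers}

Let $H(\beta)$ be the largest absolute value of a coefficient of the minimal polynomial of $\beta$ over $\Z$. Let $W_n^*(\psi)$ be the set of real $x$ such that $|x-\beta|<\psi(H(\beta))$ for infinitely many real algebraic $\beta$ of degree at most $n$. Define $\Exact_n^*(\psi)$ from these sets as above. Baker and Schmidt \cite{BS} found the dimension of $W_n^*(\psi)$, and its Hausdorff measures are given in \cite{Bu02,BDV06}.

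\begin{theorem}\label{thm:algebraic}
Suppose that $\sum_q q^n\psi(q)<\infty$. Let $f$ be a dimension function with $f(r)/r$ non-increasing. Then for every non-empty open interval $\Omega$,
\[
\cH^f(\Exact_n^*(\psi)\cap\Omega)=
\begin{cases}
0&\text{if }\sum_q q^nf(\psi(q))<\infty,\\
\infty&\text{otherwise.}
\end{cases}
\]
In particular, $\dim_H\Exact_n^*(\psi)=(n+1)/\lambda$.
\end{theorem}

\subsection{Manifolds}

We regard points of $\R^n$ as $1\times n$ matrices. For the set $W_{1,n}(\psi,0)$, the following lower bounds are due to Dickinson and Dodson \cite{DD} and to Beresnevich, Dickinson and Velani \cite{BDV06}.

\begin{theorem}\label{thm:manifolds}
Let $\mathcal M\subset\R^n$ be a connected real analytic submanifold of dimension $d\ge1$ that lies in no affine hyperplane. Suppose that $n<\lambda<\infty$, and put $t_0=\frac{n+1}{\lambda+1}$. Then
\[
\dim_H(\Exact_{1,n}(\psi,0)\cap\mathcal M)\ge d-1+t_0 .
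\]
If $\sum_q q^n(\psi(q)/q)^{t_0}=\infty$, as for $\psi(q)=q^{-\lambda}$, then this set has infinite $\cH^{d-1+t_0}$-measure.
\end{theorem}

Take the curve $(x,\dots,x^n)$ with $0<x<1/4$. If an integer polynomial is small at such an $x$, then its constant coefficient does not affect its height. Bernik's theorem \cite{Be} supplies the matching upper bound for the dimension, and we get the following.

\begin{corollary}
Let $n<\lambda<\infty$. Consider the real $x$ for which $|P(x)|<c\psi(H(P))$ has infinitely many solutions $P\in\Z[X]$ of degree at most $n$ when $c=1$, but finitely many for each $c<1$. They form a set of Hausdorff dimension $\frac{n+1}{\lambda+1}$.
\end{corollary}

In all three applications the slab is a neighbourhood of one resonant set, and we look for points just inside its boundary, as in \cite{J,Bu03}. As in \cite{BdS}, the competing approximations are controlled through lattices.

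\section{Preliminaries}

The content $\cH^f_\infty(E)$ is the infimum of $\sum f(\rad C)$ over countable covers of $E$ by open Euclidean balls $C$. The measure $\cH^f(E)$ is the limit of the same infimum as the permitted radii tend to $0$. We abbreviate $f(\rad C)$ to $f(C)$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide positive constants.

We write $\|v\|$ for the Euclidean length of a vector. If $\Lambda$ ranges over a compact set of unimodular lattices, then the following hold uniformly. The lattice and its dual have bases of length $\lesssim1$. Non-zero vectors of $\Lambda$ and of $\wedge^2\Lambda$ have length $\gtrsim1$. Every point lies within $O(1)$ of $\Lambda$, and every unit ball contains $O(1)$ points of $\Lambda$.

\subsection{Regular scales}

Monotone functions can be very irregular. The first lemma lets us work only at scales after which $r_k$ decays geometrically.

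\begin{lemma}\label{lem:regular}
Let $\tau_k=g(r_k)b^{mk}$ satisfy $\sum\tau_k=\infty$, where $g(r)$ is non-decreasing and $g(r)r^{-t}$ is non-increasing. Let $b_0>1$ satisfy $b_0^t<b^m$ and $b_0^kr_k\to0$. Then $\sum_{k\in\cR(b_0)}\tau_k=\infty$, where
\[
\cR(b_0)=\{k: r_j\le b_0^{k-j}r_k\text{ for all }j\ge k\}.
\]
\end{lemma}

\begin{proof}
Given $k$, choose $j\ge k$ to maximize $b_0^jr_j$. Then $j\in\cR(b_0)$ and $r_j\ge b_0^{k-j}r_k$. Hence $g(r_j)\ge b_0^{t(k-j)}g(r_k)$, which gives $\tau_k\le(b_0^t/b^m)^{j-k}\tau_j$. Now sum over $k$.
\end{proof}

\subsection{Thickened slabs}

Next we thicken the slabs until their volume matches their content, as in \cite{BV,AB}. The overlap estimate below is the usual one from the theory of ubiquity \cite{BDV06}.

\begin{lemma}\label{lem:cubes}
Assume the hypotheses of Theorem \ref{thm:main}, and fix $N$, $c$ and $Y$ as in the slab condition. There is $c_1>0$ such that for every $\eta>0$ some point $y^*\in Y$ has the following property. For infinitely many $k$ there are a cube $D\ni y^*$ of side $R$, an $\ell$-plane $L$, and a set $E\subset D\cap\{c<U_N<1\}$ within distance $r_k$ of $L$, such that
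\[
R\le\rho_k,\qquad R^m\le\eta g(r_k),\qquad |E|\ge c_1R^\ell r_k^m .
\]
\end{lemma}

\begin{proof}
Constants in this proof do not depend on $\eta$ or $k$. The $r$-neighbourhood of a plane is covered by $O(1+(r/r_k)^m)$ neighbourhoods of radius $r_k$ of parallel planes. So each $y\in Y_k$ has a set $E_y\subset B(y,K\rho_k)\cap\{c<U_N<1\}$ that lies within $r_k$ of an $\ell$-plane and satisfies $|E_y|\gtrsim\rho_k^\ell r_k^m$.

Put $R_k=\min\{\rho_k,(\eta g(r_k))^{1/m}\}$ and $\sigma_k=(R_k/\rho_k)^m$. Then $\sum_{k\in\cK}\sigma_k=\infty$. We keep only large $k\in\cK$, for which $R_k\ge r_k$.

Tile $\R^d$ by cubes of side $R_k$. The set $E_y$ meets $O((\rho_k/R_k)^\ell)$ of them, each in measure $O(R_k^\ell r_k^m)$. So for a suitable $c_1$, at least $c_1(\rho_k/R_k)^\ell$ cubes meet $E_y$ in measure at least $c_1R_k^\ell r_k^m$. Let $A_k$ be the union of these cubes, as $y$ runs through a maximal $\rho_k$-separated subset of $Y_k$. That subset has $\asymp\rho_k^{-d}$ points, and only $O(1)$ of them contribute to any ball of radius $\rho_k$. Thus
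\[
|A_k|\asymp\sigma_k,\qquad |A_k\cap B(x,\rho_k)|\lesssim\sigma_k\rho_k^d\quad\text{for all }x.
\]
For $j>k$, the $\rho_j$-neighbourhood of $A_k$ has measure $\lesssim\rho_k^{-m}(R_k+\rho_j)^m$. Therefore
\[
|A_k\cap A_j|\lesssim\sigma_j\bigl(\sigma_k+b^{-m(j-k)}\bigr).
\]
By the divergence Borel--Cantelli lemma for quasi-independent sets, $\limsup A_k$ has positive measure. Each of its points lies in $Y$, because $A_k$ is within $O(\rho_k)$ of the closed set $Y$. Take any of them as $y^*$.
\end{proof}

\section{Proof of the main result}

Fix a countable family $\cC$ of open balls, and put $\epsilon_d=4^{-1}3^{-d}$. Following \cite{EB}, call a closed ball $B\subset\Omega$ \emph{bad} if
\[
\sum_{C\in\cC,\ C\cap B\ne\emptyset}f(C)<\epsilon_df(B).
\]
The proof in \cite{EB} splits into two cases, according to whether bad balls always contain smaller bad balls. In our setting they do.

\begin{lemma}\label{lem:step}
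Let $B$ be bad and $N$-thick, and let $c\in(0,1)$. Then there are $N'>N$ and a bad $N'$-thick ball $B'\subset B$, of at most half the radius, on which $c<\min_{N\le i<N'}u_i<1$.
\end{lemma}

\begin{proof}
Discard the members of $\cC$ that miss $B$. Let $x_C$ be the center of $C$, and consider the finite measure $\nu=\sum_Cf(C)\delta_{x_C}$. By the maximal inequality,
\begin{equation}\label{eq:maximal}
\sup_{t>0}t^{-d}\nu(B(x,t))<\infty\quad\text{for almost every }x.
\end{equation}
Each $C$ is smaller than $B$, and $f(r)r^{-d}$ is non-increasing. Hence
\[
\sum_C|3C|\le3^d|B|\sum_Cf(C)/f(B)<|B|/4 .
\]
Since $B$ is $N$-thick, there are $M<\infty$ and a compact set $Y\subset\{U_N\ge2\}$ of positive measure with the following properties. The set $Y$ lies in the interior of $B$, it misses every $3C$, and $\nu(B(y,t))\le Mt^d$ for all $y\in Y$ and $t>0$.

Apply Lemma \ref{lem:cubes}, with $\eta$ to be chosen and with $k$ so large that $D$ lies in the interior of $B$. We estimate how much of $E$ is covered by $2C$, where $C$ has radius $s$.

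\case{Small ball case} If $s\le r_k$, then $|2C\cap E|\lesssim s^d\le f(s)r_k^m/g(r_k)$, because $g(r)r^{-m}$ is non-increasing.

\case{Big ball case} If $s>r_k$, then $|2C\cap E|\lesssim s^\ell r_k^m\le f(s)r_k^m/g(r_k)$, because $g$ is non-decreasing.

\medskip
If $2C$ meets $D$, then $3s\le\|x_C-y^*\|\le2s+\sqrt dR$. So $\|x_C-y^*\|\le3\sqrt dR$. Summing over these $C$ gives
\[
\Bigl|E\cap\bigcup_C2C\Bigr|\lesssim\frac{r_k^m}{g(r_k)}MR^d\le M\eta R^\ell r_k^m ,
\]
with a constant that depends only on $d$. For small $\eta$ this is less than $|E|$.

We can therefore choose $x\in E\setminus\bigcup_C2C$ that satisfies \eqref{eq:maximal} and is a density point of $\{U_{N'}\ge2\}$ for all large $N'$. Fix such an $N'$ for which $u_i(x)<1$ for some $N\le i<N'$. Let $B'$ be the closed ball with center $x$ and a small radius $t$. It is $N'$-thick, and by continuity $c<\min_{N\le i<N'}u_i<1$ on $B'$. If $C$ meets $B'$, then $\rad C\le t$, since $x\notin2C$. Hence
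\[
\sum_{C\cap B'\ne\emptyset}f(C)\le\nu(B(x,3t))=O(t^d)=o(f(t)),
\]
and $B'$ is bad when $t$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\sum_{C\in\cC}f(C)<\epsilon_df(B)$. Then $B_1=B$ is bad. It is also $N_1$-thick for some $N_1$, since $u_i\to\infty$ almost everywhere. Iterating Lemma \ref{lem:step} gives nested bad balls $B_j$ and integers $N_1<N_2<\cdots$ such that
\[
1-2^{-j}<\min_{N_j\le i<N_{j+1}}u_i<1\quad\text{on }B_{j+1}.
\]
The balls shrink to a point of $\Ex\cap B$. If some $C\in\cC$ contained this point, then $f(C)<\epsilon_df(B_j)\to0$, which is impossible. So $\cC$ does not cover $\Ex\cap B$, and the content bound follows.

Finally, $B$ contains $\gtrsim t^{-d}$ disjoint closed balls of radius $t$ when $t$ is small. Thus $\cH^f(\Ex\cap B)\gtrsim t^{-d}f(t)\to\infty$.
\end{proof}

\section{Applications: Systems of linear forms}

We may assume that $\Omega$ is bounded. We enumerate the functions
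\[
u_{p,q}(A)=|Aq-p-\theta|/\psi(|q|),\qquad q\ne0,
\]
in any order, and take $d=mn$, $\ell=m(n-1)$, $\rho_k=2^{-k(1+n/m)}$ and $r_k=2^{-k}\psi(2^k)$.

In this section and the next, implied constants may depend on the data of the theorem and on the set $Y$. They do not depend on $k$, on the base point, or on the parameters $T,T_0,T_1,\eta,\zeta_0$. The symbol $o(1)$ refers to $k\to\infty$ with $T_0,T_1,\eta,\zeta_0$ fixed, uniformly in the base point.

\subsection{Choice of a resonant plane}

For $Q\ge1$ put
\[
\Gamma_A=\bigl\{(Q^{n/m}(Aq-p-\theta),\,q/Q):(p,q)\in\Z^m\times\Z^n\bigr\}.
\]
This is a translate of the unimodular lattice $\Lambda_A$ obtained for $\theta=0$.

\begin{lemma}\label{lem:plane}
Let $Y\subset\Omega$ have positive measure. There is a compact set of lattices such that for every $T_1\ge1$ there is $\eta>0$ with the following property. For all large $Q$, and all $A$ in a subset of $Y$ of measure at least $|Y|/2$, the lattice $\Lambda_A$ lies in that compact set, and there is $v_0=(y_0,z_0)\in\Gamma_A$ such that
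\begin{enumerate}
\item $|y_0|\lesssim|z_0|\asymp1$;
\item every non-zero $v\in\Gamma_A$ with $\|v\|\le T_1$ and $\dist(v,\R v_0)<\eta$ equals $tv_0$ with $|t|\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The dual of $\Lambda_A$ consists of the vectors $(Q^{-n/m}h,\,Q(h'-A^Th))$ with $h\in\Z^m$ and $h'\in\Z^n$. For $h\ne0$, the map $A\mapsto A^Th$ induces a surjective homomorphism of tori. Hence
\begin{equation}\label{eq:torus}
|\{A\in\Omega:\dist(A^Th,\Z^n)\le s\}|\lesssim s^n .
\end{equation}
Summing over $h$, the set of $A$ for which the dual lattice has a non-zero vector shorter than $\kappa<1$ has measure $\lesssim\kappa^{m+n}$. By Mahler's criterion, $\Lambda_A$ lies in a fixed compact set outside a set of measure $|Y|/4$. For such $A$, a point $v_0\in\Gamma_A$ nearest to $(0,z)$ satisfies (1), if $|z|$ is a large constant.

\case{Rational case} Suppose that $j\theta\in\Z^m$ for an integer $j\ge1$. Then $j\Gamma_A\subset\Lambda_A$. Replace $v_0$ by a shortest non-zero point of $\Gamma_A\cap\R v_0$, which still satisfies (1). If $v\in\Gamma_A$ is not on this line, then $\|v\wedge v_0\|\gtrsim1$. So (2) holds for small $\eta$.

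\case{Irrational case} Suppose that $\theta\notin\mathbb Q^m$, and that $v\ne v_0$ is as in (2). Then $w=v-v_0\in\Lambda_A$ satisfies $1\lesssim\|w\|\lesssim T_1$. Since $w\wedge v_0=v\wedge v_0$, we have $\dist(v_0,\R w)\lesssim\eta$. An integer combination of two dual basis vectors gives a non-zero dual vector $w^*\perp w$ with $\|w^*\|\lesssim T_1$. Then $|\langle w^*,v_0\rangle|\lesssim\eta T_1$. On the other hand $\langle w^*,v_0\rangle\in-h\cdot\theta+\Z$, where $h$ belongs to $w^*$ as above. For large $Q$ we conclude that
\[
0<|h|\lesssim T_1Q^{n/m},\qquad\dist(h\cdot\theta,\Z)\lesssim\eta T_1,\qquad\dist(A^Th,\Z^n)\lesssim T_1/Q .
\]
By Weyl's equidistribution theorem, the first two conditions hold for $\lesssim\eta T_1^{m+1}Q^n$ vectors $h$ once $Q$ is large. By \eqref{eq:torus}, the matrices $A$ concerned have measure $\lesssim\eta T_1^{m+n+1}$. This is less than $|Y|/4$ for small $\eta$.
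\end{proof}

\subsection{The slab condition}

\begin{proof}[Proof of Theorem \ref{thm:matrices}]
By monotonicity, the series in the theorem converges if and only if $\sum_kg(r_k)\rho_k^{-m}$ does. For each $q$, the matrices in $\Omega$ with $u_{p,q}<1$ for some $p$ are covered by $O(|q|^mr^{-\ell})$ balls of radius $r=\psi(|q|)/|q|$. This proves the convergence case.

Assume divergence. We have $\sum_k(r_k/\rho_k)^m<\infty$. Hence $r_k/\rho_k\to0$ and $g(r)r^{-m}\to\infty$, and $u_{p,q}\to\infty$ almost everywhere by the Borel--Cantelli lemma. It remains to verify the slab condition for given $N$, $c$ and $Y$. Let $\cK$ consist of the large elements of $\cR(2^{1+n/(2m)})$. Lemma \ref{lem:regular}, with $t=m$, gives the required divergence.

Fix $k_0$ so that $|z_0|\le2^{k_0}$ in Lemma \ref{lem:plane}. For $k\in\cK$, put $Q=2^{k-k_0}$ and $\rho=Q^{-1-n/m}\asymp\rho_k$. Let $T_0\ge2^{k_0}$ be a power of $2$, to be chosen, and let $T_1$ be a large constant multiple of $T_0$. Let $Y_k$ be the set given by the lemma, and fix $A_0\in Y_k$ with its vector $v_0$.

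Write $A=A_0+\rho Z$ and $\delta(s)=Q^{n/m}\psi(Qs)$. The function attached to $v=(y,z)\in\Gamma_{A_0}$ is
\[
u_v(A)=|y+Zz|/\delta(|z|).
\]
We have $\delta(s)=o(1)$ for each fixed $s>0$, and so $\delta_0:=\delta(|z_0|)=o(1)$. Since $k\in\cK$,
\begin{equation}\label{eq:decay}
\delta(T)\le\delta_0\quad\text{and}\quad\delta(T)\lesssim\delta_0T^{-n/(2m)}\qquad\text{for dyadic }T\ge T_0 .
\end{equation}

As coordinates for $Z$ we use $e=y_0+Zz_0$ and the matrix $Z'$ of $Z|_{z_0^\perp}$ in an orthonormal basis. Let $\Sigma$ be the set where $|e|<\delta_0$ and all entries of $Z'$ lie in $[-1,1]$. Give it the uniform probability measure. On $\Sigma$ the entries of $Z$ are $O(1)$. The corresponding matrices $A$ lie within $O(\rho)$ of $A_0$, and within some $r\asymp\rho\delta_0\gtrsim r_k$ of the $\ell$-plane $\{e=0\}$. They have measure $\asymp\rho^\ell r^m$.

The event $c<u_{v_0}<1$ has probability $1-c^m$, and $v_0$ has index at least $N$ for large $k$. Also $u_{tv_0}\ge u_{v_0}$ when $|t|\ge1$. So it suffices to show that, with probability at least $1-(1-c^m)/2$, every other $v$ of index at least $N$ has $u_v>1$. Decompose $v=tv_0+(y',z')$ with $z'\perp z_0$. Then
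\[
y+Zz=y'+te+Z'z' .
\]

\case{High vector case} Let $T\le|z|<2T$ with $T\ge T_0$ dyadic, and put $\Delta=\max\{|z'|,\delta_0T\}$. The random vector $te+Z'z'$ has size $O(\Delta)$, and it lies in a given ball of radius $s$ with probability $O((s/\Delta)^m)$. To see the second claim, use $Z'z'$ if $\Delta=|z'|$. Otherwise $|t|\asymp T$, and we use $te$.

Thus the event $u_v\le1$ has probability $\lesssim(\delta(T)/\Delta)^m$. It is empty unless $|y'|\lesssim\Delta$, in which case $v$ lies within $O(\Delta)$ of a fixed segment of $\R v_0$ of length $O(T)$. For each dyadic range of $\Delta$ there are $\lesssim T\max\{1,\Delta\}^{m+n-1}$ such $v$. Here $\delta_0T\le\Delta\lesssim T$, and only $\Delta=\delta_0T$ occurs if $n=1$. Summing separately over $\Delta<1$ and $\Delta\ge1$, and using \eqref{eq:decay}, we bound the total probability for this $T$ by a constant times
\[
T\Bigl(\frac{\delta(T)}{\delta_0T}\Bigr)^m+T^n\delta(T)^m\lesssim T^{-1/2}+(QT)^n\psi(QT)^m .
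\]
The sum over dyadic $T\ge T_0$ is $O(T_0^{-1/2})+o(1)$. Fix $T_0$ so that it is at most $(1-c^m)/4$ for large $k$.

\case{Low vector case} Let $0<|z|<T_0$, and suppose that $u_v\le1$ somewhere on $\Sigma$. Since $A_0\in Y$, we have $|y|\ge2\delta(|z|)$. It follows that $|y|\le2|Zz|\lesssim|z|$, and so $\|v\|\le T_1$. The number of such $v$ is bounded in terms of $T_1$.

Unless $v$ is one of the multiples of $v_0$ already dealt with, Lemma \ref{lem:plane} gives $\dist(v,\R v_0)\ge\eta$. Then $|z|\gtrsim\eta$, so $\delta(|z|)=o(1)$, and $u_v\le1$ forces $|y'+Z'z'|=o(1)$. Since $|y'|+|z'|\gtrsim\eta$, this is possible only if $|z'|\gtrsim\eta$. In that case it has probability $o(1)$.

\medskip
The two cases establish the slab condition, and Theorem \ref{thm:main} completes the proof.
\end{proof}

\section{Applications: Algebraic numbers and manifolds}

\subsection{Preliminaries}

Let $\varphi$ be an analytic map into $\R^n$, defined near a compact interval $I$, with $\det(\varphi',\dots,\varphi^{(n)})\ne0$ on $I$. Let $\Omega$ be the interior of $I$. A \emph{form} is a function $F=a_0+a\cdot\varphi$ with $(a_0,a)\in\Z\times\Z^n$. For $Q\ge1$ put
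\[
\rho=Q^{-n-1},\qquad\Lambda_x=\{(Q^nF(x),a/Q):F\text{ a form}\}.
\]
We use three known results. In the last two, $I$ is a sufficiently small interval around a given point, and $C,\gamma>0$ depend only on $\varphi$, $I$ and the norm.

\begin{enumerate}
\item[(S)] \emph{Shah \cite{Sh}.} For every subinterval $J\subset I$, the image of normalized Lebesgue measure on $J$ under $x\mapsto\Lambda_x$ converges weakly, as $Q\to\infty$, to the invariant probability measure on the space of unimodular lattices.
\item[(KM)] \emph{Kleinbock and Margulis \cite[Theorem 5.2, Proposition 3.4]{KM}.} Let $3^{n+1}J\subset I$, let $A_1,A_2>0$, and put $\|F\|_x^2=F(x)^2/A_1^2+\|a\|^2/A_2^2$. Suppose that each non-zero subgroup of forms has $\|\cdot\|_x$-covolume at least $\zeta\in(0,1]$ for some $x\in J$. Then the set of $x\in J$ at which some $F\ne0$ has $\|F\|_x<s$ has measure at most $C(s/\zeta)^\gamma|J|$.
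\item[(BKM)] \emph{Bernik, Kleinbock and Margulis \cite[Theorem 1.4]{BKM}.} Let $A_1,A_2>0$ and $A_3\ge1$. The set of $x\in I$ at which some form satisfies $|F(x)|<A_1$, $|F'(x)|<A_2$ and $0<|a|<A_3$ has measure at most $C(A_1+A_1A_2A_3^{n-1})^\gamma$.
\end{enumerate}

\begin{lemma}\label{lem:root}
Let $Y\subset\Omega$ be compact with $|Y|>0$. For every $T_1\ge1$ there is $\eta>0$ with the following property. For all large $Q$, and all $x_0\in Y$ outside a set of measure $|Y|/4$, there are a form $F_0=a_0^0+a^0\cdot\varphi$ and a zero $\alpha$ of $F_0$ such that
\begin{enumerate}
\item $|\alpha-x_0|\lesssim\rho$ and $|a^0|\asymp Q$, and $|F_0'|\asymp Q$ on an interval of length $\asymp1$ centered at $\alpha$;
\item $\Lambda_{x_0}$ and $\Lambda_\alpha$ lie in a compact set that does not depend on $Q$ or $T_1$;
\item every form with $|a|\le T_1Q$ and $|F(\alpha)|\le\eta Q^{-n}$ lies in $\Z F_0$.
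\end{enumerate}
\end{lemma}

\begin{proof}
For $v=(y,z)$ and $\tilde v=(\tilde y,\tilde z)$ in $\R\times\R^n$, put
\[
\omega_x(v,\tilde v)=y\,\varphi'(x)\cdot\tilde z-\tilde y\,\varphi'(x)\cdot z .
\]
This alternating form is non-zero. So for almost every lattice it vanishes on no independent pair of lattice vectors. By (S), the pairs $(x,\Lambda_x)$ equidistribute with respect to the product measure. We apply this to open sets of nearly full measure. Outside a set of measure $|Y|/4$, we get that $\Lambda_{x_0}$ lies in a compact set depending only on $|Y|$, and that $|\omega_{x_0}|>\eta_1$ on all independent pairs in $\Lambda_{x_0}$ of length at most $T_2$. Here $T_2$ is a large constant multiple of $T_1$, and $\eta_1>0$ depends on $T_2$.

Some member $v_0=(y_0,z_0)$ of a bounded basis of $\Lambda_{x_0}$ has $|\varphi'(x_0)\cdot z_0|\gtrsim1$. Its form satisfies $|F_0(x_0)|\lesssim Q^{-n}$, $|F_0'(x_0)|\asymp Q$ and $|F_0''|\lesssim Q$. This gives $\alpha$ and (1). The lattice $\Lambda_\alpha$ is the image of $\Lambda_{x_0}$ under a bounded unipotent map, which gives (2).

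Let $F$ be as in (3), with vector $v=(y,z)\in\Lambda_{x_0}$. Then $\|v\|\le T_2$. With $s=(\alpha-x_0)/\rho$, Taylor's formula gives
\[
y+s\varphi'(x_0)\cdot z=O(\eta+T_1\rho),\qquad y_0+s\varphi'(x_0)\cdot z_0=O(\rho).
\]
Hence $|\omega_{x_0}(v,v_0)|\lesssim\eta+T_1\rho$. This is less than $\eta_1$ for small $\eta$ and large $Q$. So $v$ is a multiple of the primitive vector $v_0$.
\end{proof}

In both proofs below, $m=1$, $\ell=0$, $\rho_k=2^{-k(n+1)}$ and $Q=2^{k-k_0}$. The constant $k_0$ is chosen so that the height of $F_0$ is at most $2^k$. As before, $T_0\ge2^{k_0}$ is dyadic and $T_1$ is a large constant multiple of $T_0$. The plane in the slab condition is the point $\alpha$.

\subsection{Algebraic numbers}

\begin{proof}[Proof of Theorem \ref{thm:algebraic}]
We may assume that $\Omega$ is bounded. Take $\varphi(x)=(x,\dots,x^n)$, $u_\beta(x)=|x-\beta|/\psi(H(\beta))$ and $r_k=\psi(2^k)$. There are $O(2^{k(n+1)})$ numbers $\beta$ of height at most $2^k$. This proves the convergence case and shows that $u_\beta\to\infty$ almost everywhere.

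Assume divergence. As before, $r_k/\rho_k\to0$ and $f(r)/r\to\infty$. Fix $N$, $c$ and $Y$. Let $\cK$ consist of the large elements of $\cR(2^{n+1/2})$, to which Lemma \ref{lem:regular} applies with $t=1$. Let $x_0$, $F_0$ and $\alpha$ be as in Lemma \ref{lem:root}.

The minimal polynomial of $\alpha$ divides $F_0$, so it has height $O(Q)$. By part (3) of the lemma it equals $\pm F_0$. Thus $H(\alpha)\asymp Q$, and $r=\psi(H(\alpha))$ satisfies $r_k\le r=o(\rho)$. Put $\Sigma=(\alpha-r,\alpha+r)$. We have $c<u_\alpha<1$ on a proportion $1-c$ of $\Sigma$. It suffices to show that the other $\beta$ of index at least $N$ have $u_\beta\le1$ only on a proportion at most $(1-c)/2$. Let $P$ denote the minimal polynomial of $\beta$.

\case{High vector case} Let $TQ\le H(\beta)<2TQ$ with $T\ge T_0$ dyadic. If $u_\beta\le1$ somewhere on $\Sigma$, then $|\beta-\alpha|\le2r$, and so $|P(\alpha)|\lesssim TQr$. The vector of $P$ in $\Lambda_\alpha$ therefore lies in a box with one side $O(Tr/\rho)$ and $n$ sides $O(T)$. This box contains $\lesssim T^n(1+Tr/\rho)$ lattice points. Since $k\in\cK$, we have $\psi(TQ)\lesssim T^{-n-1/2}r$. The proportion of $\Sigma$ that is lost is thus
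\[
\lesssim T^n\Bigl(1+\frac{Tr}\rho\Bigr)\frac{\psi(TQ)}r\lesssim T^{-1/2}+(TQ)^{n+1}\psi(TQ).
\]
The sum over $T\ge T_0$ is $O(T_0^{-1/2})+o(1)$, which is small enough if $T_0$ is large.

\case{Low vector case} Let $H(\beta)<T_0Q$, and suppose that $u_\beta(x)\le1$ for some $x\in\Sigma$. Since $u_\beta(x_0)\ge2$, we get $|x_0-\beta|\le2|x-x_0|\lesssim\rho$. So the vector of $P$ in $\Lambda_{x_0}$ has length $\lesssim H(\beta)/Q$, which forces $H(\beta)\gtrsim Q$. Then $|\beta-\alpha|=o(\rho)$ and $P(\alpha)=o(Q^{-n})$. By part (3) of the lemma, $P=\pm F_0$. As $F_0$ is strictly monotone near $\alpha$, we conclude that $\beta=\alpha$.

\medskip
Theorem \ref{thm:main} now applies. The formula for the dimension follows by taking $f(r)=r^s$.
\end{proof}

\subsection{Manifolds}

Here a new difficulty appears. A form of large height might be small on the whole slab, because its derivative is small there. We exclude this by showing that such a form would also be abnormally small at the base point.

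\begin{proof}[Proof of Theorem \ref{thm:manifolds}]
We first treat a curve $\varphi$ as above, on a small interval. Take $u_F(x)=|F(x)|/\psi(|a|)$ for $a\ne0$, and $r_k=2^{-k}\psi(2^k)$. The curve is extremal \cite[Theorem A]{KM} and $\lambda>n$, so $u_F\to\infty$ almost everywhere. Suppose that
\begin{equation}\label{eq:range}
\frac{n+1/2}{\lambda+1}<t\le t_0\qquad\text{and}\qquad\sum_kr_k^t/\rho_k=\infty .
\end{equation}
The series diverges for every $t<t_0$, and it diverges for $t=t_0$ under the last hypothesis of the theorem. We show that $\cH^t(\Ex)=\infty$.

Choose $n<\sigma<w<\lambda$ so that $\kappa:=(n+\frac12)/(\sigma+1)$ is less than $t$. The indices with $r_k^\kappa<\rho_k$ contribute a finite amount to the series in \eqref{eq:range}. By Lemma \ref{lem:regular}, we may therefore let $\cK$ consist of the large $k\in\cR(2^{w+1})$ with $r_k^\kappa\ge\rho_k$.

Fix $N$, $c$ and $Y$, and let $x_0$, $F_0$ and $\alpha$ be as in Lemma \ref{lem:root}. Let $\Sigma$ be the component of $\{u_{F_0}<1\}$ that contains $\alpha$, and put $r=\psi(|a^0|)/Q$. Then $|\Sigma|\asymp r$, and $c<u_{F_0}<1$ on a proportion $\gtrsim1-c$ of $\Sigma$. Moreover,
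\begin{equation}\label{eq:scales}
r_k\lesssim r=o(\rho),\qquad r^\kappa\gtrsim\rho,\qquad Qr\gtrsim T^w\psi(TQ)\quad\text{for dyadic }T\ge T_0 .
\end{equation}
Let $\|F\|_*$ be the length of the vector of $F$ in $\Lambda_\alpha$. For $F\ne0$ we have $\|F\|_*\gtrsim1$.

\case{Exclusion of flat forms} We claim that there is $\zeta_0\in(0,1)$, independent of $T_0$, such that after removing a further set of $x_0$ of measure $|Y|/4$,
\begin{equation}\label{eq:notflat}
\sup_\Sigma|F|\ge\zeta_0\,Qr\,\|F\|_*^{-\sigma}\qquad\text{for every form }F\ne0 .
\end{equation}
Suppose that $F$ violates this. Put $V=\|F\|_*$ and $\zeta=\zeta_0V^{-\sigma-1}$. Since $Q^nF(\alpha)=o(1)$, we have $|a|\asymp VQ$. Put $c_i=|F^{(i)}(\alpha)|/(VQ)$ for $0\le i\le n$. Then $c_i\lesssim1$, and $\max_{1\le i\le n}c_i\asymp1$ by the determinant condition on $\varphi$.

On $\Sigma$ the Taylor polynomial of $F$ of degree $n$ has supremum $\asymp VQ\max_ic_ir^i\gtrsim VQr^n$, while the remainder is $O(VQr^{n+1})$. Hence $c_ir^i\lesssim r\zeta$ for all $i$. By \eqref{eq:scales},
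\[
c_0\lesssim\rho\zeta^\kappa,\qquad c_i\lesssim c_i^\kappa\lesssim(\zeta r^{1-i})^\kappa\lesssim\zeta^\kappa\rho^{1-i}\quad(1\le i\le n).
\]
In particular $\rho^{n-1}\lesssim\zeta^\kappa$, which controls the Taylor remainders at $x_0$. Since $\zeta^\kappa=\zeta_0^\kappa V^{-n-1/2}$, we obtain
\[
|F(x_0)|\lesssim\zeta_0^\kappa Q^{-n}V^{1/2-n},\qquad|F'(x_0)|\lesssim\zeta_0^\kappa QV^{1/2-n},\qquad0<|a|\lesssim VQ .
\]
By (BKM), for each dyadic range of $V$ these $x_0$ form a set of measure $\lesssim(\zeta_0^\kappa V^{-1/2})^\gamma$. The sum over $V\gtrsim1$ is $O(\zeta_0^{\kappa\gamma})$. This proves the claim, and the remaining points $x_0$ form $Y_k$.

\case{High vector case} Let $T\ge T_0$ be dyadic. Put $\epsilon=(w-\sigma)/(\sigma+1)$ and $S=T^{1+\epsilon}$. We apply (KM) on $\Sigma$ with $A_1=T^\epsilon\psi(TQ)$ and $A_2=SQ$. For $x\in\Sigma$ we have $Q^n|F(\alpha)|\le Q^n|F(x)|+O(|a|/Q)$, and also $Q^n/S\le1/A_1$. Hence
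\[
\|F\|_x^2\gtrsim S^{-2}\|F\|_*^2+F(x)^2/A_1^2 .
\]

We reduce the covolume condition to a single form; compare \cite{Hu} for the corresponding reduction on affine subspaces. Let $G$ be a subgroup of rank $j$ with $\|\cdot\|_*$-covolume $V^j$. For every non-zero $F\in G$, the last display shows that the $\|\cdot\|_x$-covolume of $G$ is
\[
\gtrsim(V/S)^j\max\Bigl\{1,\frac{S|F(x)|}{A_1\|F\|_*}\Bigr\}.
\]
By Minkowski's theorem we can take $\|F\|_*\lesssim V$. By \eqref{eq:scales}, $Qr/A_1\gtrsim T^{w-\epsilon}=S^\sigma$. So \eqref{eq:notflat} gives a point $x\in\Sigma$ at which the covolume is
\[
\gtrsim\zeta_0(V/S)^j\max\{1,(S/V)^{\sigma+1}\}\ge\zeta_0 ,
\]
where we used $j\le n+1\le\sigma+1$.

A form with $TQ\le|a|<2TQ$ and $u_F(x)\le1$ has $\|F\|_x\lesssim T^{-\epsilon}$. By (KM), such forms exist only on a proportion $\lesssim(T^{-\epsilon}/\zeta_0)^\gamma$ of $\Sigma$. We fix $T_0$ so large that the sum over $T\ge T_0$ is less than half the proportion on which $c<u_{F_0}<1$.

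\case{Low vector case} Let $F$ have index at least $N$ and $|a|<T_0Q$. Suppose that $u_F(x)\le1$ for some $x\in\Sigma$. Since $u_F(x_0)\ge2$, we get $|F(x_0)|\le2|F(x)-F(x_0)|\lesssim|a|\rho$. The vector of $F$ in $\Lambda_{x_0}$ has length $\lesssim|a|/Q$, so $|a|\gtrsim Q$. Then $F(\alpha)=o(Q^{-n})$, and Lemma \ref{lem:root} gives $F\in\Z F_0$. Thus $u_F\ge u_{F_0}$.

\medskip
This verifies the slab condition, and Theorem \ref{thm:main} gives $\cH^t(\Ex)=\infty$.

\case{From curves to manifolds} Let $\Phi$ be an analytic parametrization of a piece of $\mathcal M$ by a ball in $\R^d$. By analyticity its image lies in no hyperplane, so it contains $n+1$ affinely independent points. Approximate a path through their preimages by a polynomial path $p$. Then $\varphi=\Phi\circ p$ lies in no hyperplane, and so $\det(\varphi',\dots,\varphi^{(n)})\ne0$ at some point $x_1$. Near $x_1$ the same holds for the curves $\Phi(p(x)+y)$, where $y\perp p'(x_1)$ is small. The map $(x,y)\mapsto\Phi(p(x)+y)$ is locally bi-Lipschitz.

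For $t$ as in \eqref{eq:range}, each of these curves meets $\Exact_{1,n}(\psi,0)$ in a set of infinite $\cH^t$-measure. By the slicing inequality \cite[2.10.25]{Fe}, the set $\Exact_{1,n}(\psi,0)\cap\mathcal M$ has infinite $\cH^{d-1+t}$-measure. Both assertions follow.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} D. Allen and V. Beresnevich, A mass transference principle for systems of linear forms and its applications, \emph{Compos. Math.} 154 (2018).
\bibitem{BS} A. Baker and W. M. Schmidt, Diophantine approximation and Hausdorff dimension, \emph{Proc. London Math. Soc.} 21 (1970).
\bibitem{BF} P. Bandi and R. Fregoli, On the Hausdorff dimension of weighted exactly approximable vectors, arXiv:2601.12121.
\bibitem{BGN} P. Bandi, A. Ghosh and D. Nandi, Exact approximation order and well-distributed sets, \emph{Adv. Math.} 414 (2023).
\bibitem{BdS} P. Bandi and N. de Saxc\'e, Hausdorff dimension and exact approximation order in $\R^n$, arXiv:2312.10255.
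\bibitem{BDV01} V. Beresnevich, D. Dickinson and S. Velani, Sets of exact `logarithmic' order in the theory of Diophantine approximation, \emph{Math. Ann.} 321 (2001).
\bibitem{BDV06} V. Beresnevich, D. Dickinson and S. Velani, Measure theoretic laws for lim sup sets, \emph{Mem. Amer. Math. Soc.} 179 (2006).
\bibitem{BV} V. Beresnevich and S. Velani, A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures, \emph{Ann. of Math.} 164 (2006).
\bibitem{Be} V. I. Bernik, Application of the Hausdorff dimension in the theory of Diophantine approximations, \emph{Acta Arith.} 42 (1983).
\bibitem{BKM} V. Bernik, D. Kleinbock and G. A. Margulis, Khintchine-type theorems on manifolds: the convergence case for standard and multiplicative versions, \emph{Int. Math. Res. Not.} (2001).
\bibitem{Bu02} Y. Bugeaud, Approximation par des nombres alg\'ebriques de degr\'e born\'e et dimension de Hausdorff, \emph{J. Number Theory} 96 (2002).
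\bibitem{Bu03} Y. Bugeaud, Sets of exact approximation order by rational numbers, \emph{Math. Ann.} 327 (2003).
\bibitem{Bu04} Y. Bugeaud, An inhomogeneous Jarn\'ik theorem, \emph{J. Anal. Math.} 92 (2004).
\bibitem{BM} Y. Bugeaud and C. G. Moreira, Sets of exact approximation order by rational numbers III, \emph{Acta Arith.} 146 (2011).
\bibitem{DD} H. Dickinson and M. M. Dodson, Extremal manifolds and Hausdorff dimension, \emph{Duke Math. J.} 101 (2000).
\bibitem{DV} D. Dickinson and S. Velani, Hausdorff measure and linear forms, \emph{J. Reine Angew. Math.} 490 (1997).
\bibitem{EB} S. Eriksson-Bique, A new Hausdorff content bound for limsup sets, arXiv:2201.13412.
\bibitem{Fa} K. J. Falconer, Sets with large intersection properties, \emph{J. London Math. Soc.} 49 (1994).
\bibitem{Fe} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.
\bibitem{Fr} R. Fregoli, A remark on the set of exactly approximable vectors in the simultaneous case, \emph{Proc. Amer. Math. Soc.} (2024).
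\bibitem{HLW} Y. He, B. Li and B. Wang, Hausdorff dimension for exactly approximable matrices, arXiv:2610.03442.
\bibitem{HLW2} Y. He, B. Li and B. Wang, Fourier dimension for exactly approximable matrices, arXiv:2610.23680.
\bibitem{Hu} J.-J. Huang, Extremal affine subspaces and Khintchine--Jarn\'ik type theorems, \emph{Geom. Funct. Anal.} 34 (2024).
\bibitem{J} V. Jarn\'ik, \"Uber die simultanen diophantischen Approximationen, \emph{Math. Z.} 33 (1931).
\bibitem{KM} D. Y. Kleinbock and G. A. Margulis, Flows on homogeneous spaces and Diophantine approximation on manifolds, \emph{Ann. of Math.} 148 (1998).
\bibitem{KLWZ} H. Koivusalo, J. Levesley, B. Ward and X. Zhang, The dimension of the set of $\psi$-badly approximable points in all ambient dimensions: on a question of Beresnevich and Velani, \emph{Int. Math. Res. Not.} (2024).
\bibitem{Sh} N. A. Shah, Equidistribution of expanding translates of curves and Dirichlet's theorem on Diophantine approximation, \emph{Invent. Math.} 177 (2009).
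\end{thebibliography}

\end{document}
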